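\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[V\"ais\"al\"a's inverse problem]{A negative solution of V\"ais\"al\"a's inverse problem for locally quasisymmetric mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasihyperbolic metric, free quasiconformality, semisolid mapping, local quasisymmetry, bi-Lipschitz homeomorphism, the space $c_0$.}

\begin{abstract}
We study the inverses of locally quasisymmetric mappings in Banach spaces. We construct a homeomorphism between domains in $c_0$ such that $(1)$ it is Lipschitz in the quasihyperbolic metric of every subdomain, with a uniform constant; $(2)$ it is $q$-locally quasisymmetric for every $q<1$; $(3)$ its inverse is neither semisolid nor $q$-locally quasisymmetric for any $q$. This gives a negative answer to the inverse problem posed by V\"ais\"al\"a in 1990 and again in 1999. The example is the restriction of a homeomorphism of a bounded domain onto the whole space which is uniformly quasisymmetric on Whitney balls.
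\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

The quasihyperbolic metric goes back to Gehring and Palka \cite{GP76}. Gehring and Osgood \cite{GO79} proved that quasiconformal mappings in $\IR^n$ are uniformly continuous in this metric. V\"ais\"al\"a made that property the starting point of a theory of quasiconformality in Banach spaces, where volume and conformal modulus are not available \cite{V90,V99}.

For a proper subdomain $G$ of a Banach space, let $\delta_G(x)$ be the distance from $x$ to $\partial G$. The \emph{quasihyperbolic metric} $k_G$ is the length metric with density $1/\delta_G$. Let $f:G\to G'$ be a homeomorphism between two such domains, and let $\varphi$ be a self-homeomorphism of $[0,\infty)$. Then $f$ is \emph{$\varphi$-semisolid} if
$$k_{G'}(f(x),f(x'))\le \varphi(k_G(x,x'))\qquad (x,x'\in G),$$
and \emph{fully $\varphi$-semisolid} if its restriction to every subdomain is $\varphi$-semisolid. It is \emph{freely quasiconformal} if both $f$ and $f^{-1}$ are fully semisolid. For $0<q\le1$, it is \emph{$q$-locally quasisymmetric} if its restrictions to the balls $\IB(x,q\delta_G(x))$, $x\in G$, are quasisymmetric with a common control function.

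In $\IR^n$, $n\geq2$, a fully semisolid mapping is quasiconformal. Hence so is its inverse, and the condition on $f^{-1}$ in the definition of free quasiconformality is redundant. V\"ais\"al\"a asked whether this persists in Banach spaces; see \cite[Problem 7.2.1]{V90}, \cite[Problems 7.5 and 13.2.5]{V99} and the account in \cite[Section 1]{LRYZ}. We refer to the following as the \emph{Inverse Question}: if $f$ is fully semisolid, or equivalently $q$-locally quasisymmetric for some $q<1$, must $f^{-1}$ have the same property, possibly with other data?

The results known to us give affirmative answers under additional hypotheses. V\"ais\"al\"a proved that a fully semisolid mapping defined on a whole Banach space is quasisymmetric and onto \cite[Theorem 5.13]{V90}. He, Li and Zhou \cite{HLZ} obtained partial answers, among them one under a coarse Lipschitz condition in the quasihyperbolic metric. Very recently, Luo, Rasila, Yang and Zhou proved the following in a metric setting. We state it for Banach spaces.

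\begin{ThmA}[{\cite[Theorems 1.4, 1.6 and 1.7]{LRYZ}}]
Let $f:G\to G'$ be a homeomorphism between proper subdomains of Banach spaces.
\begin{enumerate}
\item $f$ is fully semisolid if and only if it is $q$-locally quasisymmetric for some $q<1$.
\item In that case, $f^{-1}$ has the same property if and only if it is coarsely Lipschitz in the quasihyperbolic metric.
\item If $f$ is $1$-locally quasisymmetric, then $f^{-1}$ is $q$-locally quasisymmetric for some $q<1$.
\end{enumerate}
\end{ThmA}

We show that the answer to the Inverse Question is negative. Let $e_1,e_2,\dots$ be the standard basis of $c_0$. For a positive function $\rho$, let $k_\rho$ denote the length metric with density $1/\rho$. Our results are the following.

\begin{thm}\label{thm-1}
There are a bounded domain $G\subset c_0$, a Lipschitz function $\rho:c_0\to[1,\infty)$ with $\rho(te_1)=1$ for all $t\in\IR$, and a bi-Lipschitz homeomorphism of $(G,k_G)$ onto $(c_0,k_\rho)$.
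\end{thm}

\begin{thm}\label{thm-2}
Let $G'$ be either the punctured space $c_0\setminus\{0\}$ or the half-space $\{y\in c_0:y_1>0\}$. There are a bounded domain $G_0\subset c_0$, a homeomorphism $f:G_0\to G'$ and a constant $L$ such that:
\begin{enumerate}
\item[$(\mathfrak{i})$] $k_{f(\Omega)}(f(x),f(x'))\le L\,k_\Omega(x,x')$ for every subdomain $\Omega\subset G_0$ and all $x,x'\in\Omega$;
\item[$(\mathfrak{ii})$] $f$ is $q$-locally quasisymmetric, with a linear control function, for every $q<1$;
\item[$(\mathfrak{iii})$] $f^{-1}$ is not semisolid, not coarsely Lipschitz in the quasihyperbolic metric, and not $q$-locally quasisymmetric for any $q$.
\end{enumerate}
\end{thm}

Thus a fully semisolid mapping need not be freely quasiconformal. Moreover, the coarse Lipschitz condition in Theorem A(2) is not automatic, and the value $q=1$ in Theorem A(3) cannot be replaced by any smaller number. Our proof uses the geometry of $c_0$. It does not decide the question in Hilbert space, or for mappings between two uniform domains.

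The proof of Theorem \ref{thm-1} has two independent parts. In the first, we build $G$ and $\rho$ simultaneously out of tubes. A tube of size $r$ in one copy of $c_0$ carries a label, which is a point of the other copy known with precision $1/r$. We show that the two resulting spaces are Lipschitz homotopy equivalent. In the second part, we prove that, for spaces of this kind, a Lipschitz homotopy equivalence can be replaced by a bi-Lipschitz homeomorphism.

The second part is a Lipschitz analogue of the classification of infinite-dimensional manifolds by homotopy type (see \cite{He70}). It uses Klee's device of comparing two graphs in a product \cite{Kl55} and Mazur's infinite repetition argument \cite{Ma59}. It also uses the bi-Lipschitz equivalence of the ball and the sphere of $c_0$, which is due to Zhang \cite{Zh26}. Sphere factors of $\ell_p$, and a cancellation over infinitely many disjoint caps, occur in \cite{Zh26} as well.

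Section \ref{sec-2} contains the terminology, two lemmas, and the precise statements of the two parts. The first part occupies Sections \ref{sec-3} and \ref{sec-4}, and the second Sections \ref{sec-5} and \ref{sec-6}. Theorems \ref{thm-1} and \ref{thm-2} are deduced in Section \ref{sec-7}.

\section{Preliminaries}\label{sec-2}

\subsection{Notation}
From now on, $E$ is the real space $c_0$, $E_+$ is its cone of nonnegative sequences, $B$ is its closed unit ball, and $B_+=B\cap E_+$. Open and closed balls are written $\IB(x,r)$ and $\cB(x,r)$. Products carry the maximum metric, and $X\cong Y$ means that $X$ and $Y$ are bi-Lipschitz homeomorphic. We put $t^+=\max\{t,0\}$ and $t^-=(-t)^+$. The letter $C$ denotes constants independent of the points under consideration.

A mapping is \emph{locally $L$-Lipschitz} if every point has a neighborhood on which it is $L$-Lipschitz. On a length space such a mapping is $L$-Lipschitz. We use this fact without comment.

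\subsection{Gauges}
A \emph{gauge} is a $2$-Lipschitz function $\lambda:E\to[0,\infty)$ which is not identically zero. We give the open set $M=\{\lambda>0\}$ the length metric $k_\lambda$, and call $(M,\lambda)$ a \emph{gauged set}. If $M$ is connected, we call it a \emph{gauged domain}; otherwise $k_\lambda$ is infinite between different components. For example, $(G,\delta_G)$ is a gauged domain when $\delta_G$ is extended by zero.

Let $x,x'\in M$ and $k=k_\lambda(x,x')$. Integration along curves gives
\begin{equation}\label{g1}
e^{-2k}\le\frac{\lambda(x')}{\lambda(x)}\le e^{2k},\qquad \|x-x'\|\le \tfrac12(e^{2k}-1)\lambda(x).
\end{equation}
If $x\in M$ and $\|x-x'\|\le\lambda(x)/4$, then $[x,x']\subset M$ and
\begin{equation}\label{g2}
k_\lambda(x,x')\le 2\|x-x'\|/\lambda(x).
\end{equation}

Lipschitz conditions for mappings between gauged sets always refer to the metrics $k_\lambda$. Two mappings into $M$ are \emph{$\varepsilon$-close} if their values are everywhere within $k_\lambda$-distance $\varepsilon$. We write $F\simeq F'$ if $F$ and $F'$ are joined by a Lipschitz homotopy. By \eqref{g1} and \eqref{g2}, two $\frac1{10}$-close Lipschitz mappings are joined by the straight line homotopy, which is Lipschitz. Gauged sets $M$ and $N$ are \emph{Lipschitz homotopy equivalent} if there are Lipschitz mappings $F:M\to N$ and $\Phi:N\to M$ with $\Phi F\simeq\id_M$ and $F\Phi\simeq\id_N$.

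\subsection{Coverings and selections}
The first lemma is the standard construction behind Aharoni's embedding theorem \cite{Ah74}.

\begin{lem}\label{cover}
Let $(z_v)_{v\ge1}$ be a dense sequence in a metric space $(Z,d)$, and let $\eta>0$. There is a locally finite family of $\eta^{-1}$-Lipschitz functions $\psi_v:Z\to[0,1]$ such that $\psi_v=0$ outside $\IB(z_v,3\eta)$ and $\max_v\psi_v=1$.
\end{lem}
\begin{proof}
Put
$$\psi_v(z)=\min\Big\{1,\;3-\frac{d(z,z_v)}\eta,\;\min_{w<v}\frac{d(z,z_w)}\eta-1\Big\}^+ .$$
If $v$ is the first index with $d(z,z_v)\le2\eta$, then $\psi_v(z)=1$. If $d(z,z_w)<\eta$, then all $\psi_v$ with $v>w$ vanish on a common neighborhood of $z$.
\end{proof}

\begin{lem}\label{select}
Let $(m_v)$ be a countable family of real Lipschitz functions on a metric space $U$, with $m=\sup_vm_v>0$, and let $b_v\in E$. Suppose that for each $u\in U$:
\begin{enumerate}
\item there is a neighborhood of $u$ on which $m_v\le m(u)/4$ for all but finitely many $v$;
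\item $\|b_v-b_w\|\le1/\min\{m_v(u),m_w(u)\}$ whenever $m_v(u),m_w(u)>0$.
\end{enumerate}
Then there is $\ell:U\to E$ such that $\|\ell\|\le\sup_v\|b_v\|$ and
$$\|\ell(u)-b_v\|\le2/m_v(u)\quad\text{whenever }m_v(u)>0.$$
Near $u$, the mapping $\ell$ is $100L/m(u)^2$-Lipschitz, where $L$ bounds the Lipschitz constants of those $m_v$ which are positive at $u$.
\end{lem}
\begin{proof}
Fix $u$ and a coordinate $j$. For $m_v(u)>0$, let $I_v$ be the closed interval with center $(b_v)_j$ and radius $2/m_v(u)$. By (2), any two of these intervals meet. Let $\ell(u)_j$ be the point of their intersection nearest to $0$. This gives the two norm estimates.

By (1), $m(u)=m_w(u)$ for some $w$. If $0<m_v(u)\le m(u)/2$, then (2) gives $I_w\subset I_v$. Hence, near $u$, only the finitely many $v$ with $m_v(u)>m(u)/4$ matter. With $v$ ranging over these indices, we have near $u$
$$\ell_j=\Big(\max_v\big((b_v)_j-2/m_v\big)\Big)^+-\Big(\min_v\big((b_v)_j+2/m_v\big)\Big)^-.$$
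So $\ell$ takes values in $E$. The Lipschitz estimate follows because these $m_v$ exceed $m(u)/5$ near $u$.
\end{proof}

\subsection{Two results}
Theorem \ref{thm-1} will follow at once from the next two statements.

\begin{prop}\label{prop-h}
There are gauged domains $(M_1,\lambda_1)$ and $(M_2,\lambda_2)$ such that:
\begin{enumerate}
\item[$(\mathfrak a)$] $M_1$ is bounded, and $\delta_{M_1}/12\le\lambda_1\le2\delta_{M_1}$ in $M_1$;
\item[$(\mathfrak b)$] $\lambda_2\ge1$ on $E$, so that $M_2=E$, and $\lambda_2(te_1)=1$ for all $t\in\IR$;
\item[$(\mathfrak c)$] $M_1$ and $M_2$ are Lipschitz homotopy equivalent.
\end{enumerate}
\end{prop}

\begin{thm}\label{thm-c}
Lipschitz homotopy equivalent gauged domains in $c_0$ are bi-Lipschitz homeomorphic.
\end{thm}

\section{Construction of the two gauges}\label{sec-3}

This section has three parts. We first fix the parameters and define a countable family of tubes. We then show that tubes of different indices avoid each other in a precise way. Finally, we select the tubes which define $\lambda_1$ and $\lambda_2$.

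\subsection{Constants, triples and tubes}
Throughout Sections \ref{sec-3} and \ref{sec-4},
$$A=40,\qquad D=2000,\qquad R=10AD,\qquad \eta=10^{-6}.$$
Let $P=\cB(0,R)\times(0,\infty)\times E$, with the length metric $d$ whose length element at $(x,r,y)$ is
$$\max\{\|dx\|/r,\;|dr|/r,\;r\|dy\|\}.$$

A triple $z=(x,r,y)\in P$ can be read from two \emph{sides}. On side $1$, it has \emph{base} $x$, \emph{size} $r$ and \emph{label} $y$. On side $2$, it has base $y$, size $1/r$ and label $x$. We write $(a,r,b)_i$ for the triple with base $a$, size $r$ and label $b$ on side $i$. With $i'=3-i$, we thus have
$$(a,r,b)_i=(b,1/r,a)_{i'}.$$
The length element has the same form on both sides. If $(a,r,b)_i$ and $(a',r',b')_i$ are within distance $6\eta$, then
\begin{equation}\label{near}
\|a-a'\|\le7\eta r,\qquad |r-r'|\le7\eta r,\qquad \|b-b'\|\le7\eta/r.
\end{equation}

Fix a dense sequence $z_v=(x_v,\cdot,y_v)$ in $P$ with $x_v$ and $y_v$ finitely supported, and let $\psi_v$ be given by Lemma \ref{cover}. Choose even integers $n_1<n_2<\cdots$ such that $n_v$ exceeds every element of the supports of $x_v$ and $y_v$. Call $v$ and $w$ \emph{neighbors} if $d(z_v,z_w)<6\eta$, and put
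$$J_v=\{n_w: w\text{ is a neighbor of }v\},\qquad T_v=\{j: j>n_v\}\setminus J_v .$$

The following definitions are made on each side $i$. We omit $i$ when the side is clear, and write $z_v=(a_v,r_v,b_v)_i$ and $s_v=Dr_v$. \emph{On side $1$, they are made only for sizes at most $A$.}

Let $[t]_s$ be the point of $[-s,s]$ nearest to $t$. For $s>0$, with $s\le AD$ and $|t|\le R$ on side $1$, put
$$p_s(t)=\big[t+[t]_s\big]_{R-s}\ \text{ on side }1,\qquad p_s(t)=t+[t]_s\ \text{ on side }2.$$
We apply $p_s$ to sequences coordinatewise. Note that
$$|p_s(t)-t|\le s,\qquad |p_s(t)|\le2|t|,\qquad |p_s(t)-p_{s'}(t')|\le2|t-t'|+|s-s'|.$$
If $|t|\ge s$, then $|p_s(t)|=|t|+s$, unless we are on side $1$ and $|p_s(t)|=R-s$.

The \emph{center} of $z=(a,r,b)_i$ is
$$c_i(z)=p_{Dr}(a)+3Dr\sum_v\psi_v(z)e_{n_v}.$$
It satisfies
\begin{equation}\label{center}
\|c_i(z)-a\|\le4Dr,
\end{equation}
and $c_i$ is $Cr$-Lipschitz near $z$ with respect to $d$ and the norm. For each $v$, let
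$$K_v=p_{s_v}(a_v)+\{w\in E:\ 0\le w_j\le3s_v\text{ for all }j,\ w_{n_v}=3s_v,\ w_j=0\text{ for }j\notin J_v\},$$
and define
$$m_v(x)=r_v-\|x|_{T_v}\|-\tfrac1{10}\dist(x,K_v).$$
The set $\{m_v>0\}$ is the \emph{tube} of index $v$. The function $m_v$ is $1.1$-Lipschitz and at most $r_v$. It equals $r_v$ on $K_v$, because the elements of $K_v$ vanish on $T_v$. Moreover,
\begin{equation}\label{mark}
m_v(x)>0\quad\Longrightarrow\quad \dist(x,K_v)<10r_v\quad\Longrightarrow\quad x_{n_v}>2Dr_v .
\end{equation}

Since $a_w$ vanishes at $n_w$, \eqref{near} gives
\begin{equation}\label{small}
|(a_v)_j|\le7\eta r_v\qquad(j\in J_v).
\end{equation}
On side $1$ it follows that $K_v\subset\cB(0,R-s_v)$. So all tubes on that side lie in $\IB(0,R)$.

Suppose that $z=(a,r,b)_i$ and $\psi_v(z)=1$. The point $p_{s_v}(a_v)+3s_v\sum_w\psi_w(z)e_{n_w}$ belongs to $K_v$. By \eqref{near}, its distance from $c_i(z)$ is at most $14\eta r+28\eta Dr<r/10$. Hence
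\begin{equation}\label{inside}
m_v(c_i(z))\ge r/2 .
\end{equation}

\subsection{Escape from tubes}
The next lemma is the reason for the definition of $p_s$ and for the weight $\frac1{10}$ in $m_v$.

\begin{lem}\label{escape}
Fix a side and an index $v$. Let $a,w\in E$ and $s>0$, with $\|a\|\le R$ and $s\le AD$ on side $1$. Suppose that $0\le w_j\le3s$ for all $j$, that $|a_j|\le s$ whenever $w_j\ne0$, and that $a_j=0$ and $w_j=3s$ for some $j\in T_v$. If
$$\|x-p_s(a)-w\|\le s/100\quad\text{and}\quad m_v(x)>0,$$
then $m_v(x)\le m_v(a)-s/2$.
\end{lem}
\begin{proof}
Let $\tau=\|a|_{T_v}\|$. We claim that $\|x|_{T_v}\|\ge\tau+0.99s$. If $\tau\le s$, this follows by looking at the coordinate $j$ in the hypothesis.

If $\tau>s$, choose $j\in T_v$ with $|a_j|=\tau$. Then $w_j=0$, so $|x_j|\ge|p_s(a_j)|-s/100$. On side $1$, the equality $|p_s(a_j)|=R-s$ would give $|x_j|>A\ge r_v$, contradicting $m_v(x)>0$. Thus $|p_s(a_j)|=\tau+s$, and the claim follows.

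Since $\|x-a\|\le4.01s$, we obtain $m_v(x)\le m_v(a)-0.99s+0.401s$.
\end{proof}

\begin{lem}\label{meet}
Suppose that $v<q$ are not neighbors and that their tubes on a given side meet. Then $m_v(a_q)>Dr_q/2$. In particular, $r_q<r_v$.
\end{lem}
\begin{proof}
We have $n_q\in T_v$. By \eqref{mark} and \eqref{small}, Lemma \ref{escape} applies to a common point of the tubes, with $a=a_q$, $s=s_q$ and $j=n_q$.
\end{proof}

\subsection{Admissible tubes and labels}
We now define the \emph{$i$-admissible} indices for $i=1,2$. They determine the functions
$$g_i=\sup\{m_v\text{ on side }i:\ v\text{ is }i\text{-admissible}\},\qquad \lambda_1=g_1^+,\qquad\lambda_2=\max\{1,g_2\}.$$
An index $q$ is $i$-admissible if, in the notation of side $i$,
\begin{enumerate}
\item[(A1)] $\lambda_{i'}(b_q)\le A/r_q$;
\item[(A2)] $\|b_q-b_v\|\le1/r_q$ for every $i$-admissible $v<q$ with $m_v(a_q)>Dr_q/2$.
\end{enumerate}
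This is a definition by induction on $q$. Indeed, by \eqref{mark}, a tube containing $b_q$ has an index $v$ with $n_v$ in the support of $b_q$. Then $v<q$, so $\lambda_{i'}(b_q)$ depends only on earlier indices.

Since $\lambda_2\ge1$, condition (A1) implies $r_q\le A$ on side $1$. So the tube of a $1$-admissible index is defined, and
\begin{equation}\label{top}
\lambda_1\le A,\qquad M_1:=\{\lambda_1>0\}\subset\IB(0,R).
\end{equation}
By \eqref{mark}, $g_i(x)\le\|x\|/(2D)$. Thus $\lambda_1$ and $\lambda_2$ are finite and $1.1$-Lipschitz. We put $M_2=E$, and say that $a\in M_i$ is \emph{covered} if $g_i(a)=\lambda_i(a)$. All points of $M_1$ are covered, and $\lambda_2=1$ at the points of $M_2$ which are not covered.

\begin{lem}\label{label}
There are mappings $\ell_1:M_1\to E$ and $\ell_2:M_2\to\cB(0,R)$ such that, for $a\in M_i$:
\begin{enumerate}
\item if $a$ is covered, $v$ is $i$-admissible and $m_v(a)>0$, then $\|\ell_i(a)-b_v\|\le2/m_v(a)$;
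\item $\lambda_{i'}(\ell_i(a))\le(A+3)/\lambda_i(a)$;
\item $\ell_i$ is $C/\lambda_i(a)^2$-Lipschitz near $a$, in the norm metrics.
\end{enumerate}
\end{lem}
\begin{proof}
We apply Lemma \ref{select} on $\{g_i>0\}$ to the $i$-admissible indices. If $\|a'-a\|<g_i(a)$ and $m_v(a')>g_i(a)/4$, then \eqref{mark} gives $a_{n_v}>g_i(a)$. This holds for only finitely many $v$, so the first hypothesis of that lemma is satisfied.

If the tubes of two $i$-admissible indices $v<q$ meet, then $\|b_v-b_q\|\le1/r_q$. This follows from \eqref{near} if they are neighbors, and from Lemma \ref{meet} and (A2) otherwise. Since $m_q\le r_q$, the second hypothesis is satisfied as well.

Let $\ell_i^0$ be the resulting mapping. Put $\ell_1=\ell_1^0$ and $\ell_2=\min\{1,2g_2-1\}^+\ell^0_2$, where $\ell_2=0$ on $\{g_2\le1/2\}$. As $\|\ell_2^0\|\le R$, statements (1) and (3) hold.

If $a$ is covered, choose an $i$-admissible $v$ with $m_v(a)=\lambda_i(a)$. Then (A1) and (1) give
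$$\lambda_{i'}(\ell_i(a))\le A/r_v+2.2/\lambda_i(a)\le(A+3)/\lambda_i(a).$$
If $a$ is not covered, then $i=2$ and $\lambda_2(a)=1$, and (2) follows from \eqref{top}.
\end{proof}

We call $z=(a,r,b)_i$ \emph{free} on side $i$ if
$$\lambda_{i'}(b)\le A/(2r)\quad\text{and}\quad\lambda_i(a)\le Dr/4.$$

\begin{lem}\label{free}
Let $z=(a,r,b)_i$ satisfy $\lambda_{i'}(b)\le A/(2r)$.
\begin{enumerate}
\item If $\|b-b_v\|\le1/(2r)$ for every $i$-admissible $v$ with $m_v(a)>Dr/4$, then $g_i(c_i(z))\ge r/2$.
\item If $z$ is free, then $r/2\le g_i(c_i(z))\le2r$. If, in addition, $c_i(z)$ is covered, then $\|\ell_i(c_i(z))-b\|\le5/r$.
\end{enumerate}
\end{lem}
\begin{proof}
On side $1$ the hypothesis gives $r\le A/2$, so $c_i(z)$ is defined. Choose $q$ with $\psi_q(z)=1$. By \eqref{near}, $q$ satisfies (A1), and
\begin{equation}\label{transfer}
m_v(a_q)>Dr_q/2\quad\Longrightarrow\quad m_v(a)>Dr/4.
\end{equation}
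Under the assumption of (1), \eqref{near} and \eqref{transfer} show that $q$ satisfies (A2). Now (1) follows from \eqref{inside}.

Suppose that $z$ is free. Then the assumption of (1) is vacuous, so $q$ is $i$-admissible and the lower bound holds. Let $v$ be $i$-admissible with $m_v(c_i(z))>0$. If $v$ is a neighbor of $q$, then $r_v\le2r$. Otherwise, Lemma \ref{meet} and \eqref{transfer} exclude $v<q$, and for $v>q$ the same lemma gives $r_v<r_q\le 2r$. This proves the upper bound. The last assertion follows from Lemma \ref{label}(1) applied to $q$, together with \eqref{inside} and \eqref{near}.
\end{proof}

\section{Proof of Proposition \ref{prop-h}}\label{sec-4}

We check that the functions $\lambda_1$ and $\lambda_2$ of Section \ref{sec-3} have the required properties.

\subsection{Proof of $(\mathfrak a)$ and $(\mathfrak b)$}
Since all $n_v$ are even, \eqref{mark} shows that $te_1$ lies in no tube. This proves $(\mathfrak b)$.

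The set $M_1$ is bounded by \eqref{top}, and $\lambda_1\le2\delta_{M_1}$ because $\lambda_1$ is $2$-Lipschitz. By continuity, it suffices to prove the remaining inequality at a finitely supported point $a\in M_1$. Let $s=3\lambda_1(a)$, let $j$ be an odd integer beyond the support of $a$, and put $x=p_s(a)+3se_j$.

Suppose that $m_v(x)>0$ for a $1$-admissible $v$. Then $n_v<j$ by \eqref{mark}, so $j\in T_v$. Lemma \ref{escape} gives $m_v(x)\le\lambda_1(a)-s/2<0$, which is absurd. Hence $x\notin M_1$, and $\delta_{M_1}(a)\le4s=12\lambda_1(a)$. \qed

\subsection{Proof of $(\mathfrak c)$}
For $a\in M_i$, put
$$F_i(a)=c_{i'}\big((\ell_i(a),\,1/\lambda_i(a),\,a)_{i'}\big).$$
By Lemma \ref{label}(2), this triple is free on side $i'$. Lemma \ref{free}(2) and \eqref{top} give
\begin{equation}\label{recip}
\frac1{2\lambda_i(a)}\le\lambda_{i'}(F_i(a))\le\frac A{\lambda_i(a)}.
\end{equation}
In particular, $F_i$ maps $M_i$ into $M_{i'}$, and $M_1\ne\emptyset$. By Lemma \ref{label}(3), the triple depends in a Lipschitz way on $a\in(M_i,k_{\lambda_i})$. The Lipschitz bound for $c_{i'}$ and \eqref{recip} now show that $F_i$ is Lipschitz.

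It remains to prove that $F_{i'}F_i\simeq\id$. For $a\in M_i$, abbreviate
$$\lambda=\lambda_i(a),\quad \ell=\ell_i(a),\quad F=F_i(a),\quad \mu=\lambda_{i'}(F),\quad a^*=\ell_{i'}(F).$$
By \eqref{recip} and \eqref{center},
\begin{equation}\label{sizes}
\lambda/A\le1/\mu\le2\lambda,\qquad\|F-\ell\|\le4D/\lambda.
\end{equation}
If $F$ is covered, then Lemma \ref{free}(2) gives $\|a^*-a\|\le5\lambda$. If not, then $i=1$ and $\mu=1$, so $\lambda\ge1/2$ and $\|a^*-a\|\le2R\le4R\lambda$.

Consider the following five triples on side $i$:
\begin{gather*}
z^0=\Big(a,\frac{\lambda}{20D},\ell\Big)_i,\qquad z^1=\Big(a,\frac{4\lambda}D,\ell\Big)_i,\qquad z^2=\Big(a,\frac{4\lambda}D,F\Big)_i,\\
z^3=\Big(a,\frac1\mu,F\Big)_i,\qquad z^4=\Big(a^*,\frac1\mu,F\Big)_i .
\end{gather*}
Note that $c_i(z^4)=F_{i'}F_i(a)$. Join consecutive triples by linear interpolation of base, size and label. Let $t\mapsto H(a,t)$, $0\le t\le1$, first run along the segment from $a$ to $c_i(z^0)$, and then along the images under $c_i$ of the four interpolations, with time $1/5$ for each piece.

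All sizes involved are comparable to $\lambda$. The bases differ by at most $C\lambda$, and the labels by at most $C/\lambda$. By Lemma \ref{label}(3), \eqref{recip} and the Lipschitz property of $F_i$, the bases and sizes are locally $C$-Lipschitz functions of $a$ in the norm metric, and the labels are locally $C/\lambda^2$-Lipschitz. Consequently, for $(a',t')$ and $(a'',t'')$ near $(a,t)$,
$$\|H(a',t')-H(a'',t'')\|\le C\big(\|a'-a''\|+\lambda|t'-t''|\big).$$
Thus $H$ is a Lipschitz homotopy in $M_i$, provided that
\begin{equation}\label{lower}
\lambda_i(H(a,t))\ge\lambda/(40D).
\end{equation}
We verify this on each piece.

\emph{From $a$ to $c_i(z^0)$.} By \eqref{center}, this segment has length at most $\lambda/5$. So $\lambda_i\ge\lambda/2$ on it.

\emph{From $z^0$ to $z^1$.} If $a$ is not covered, then $i=2$ and $\lambda=1$, and \eqref{lower} holds because $\lambda_2\ge1$. Suppose that $a$ is covered. The size $r$ is at most $4\lambda/D$, so Lemma \ref{label}(2) gives $\lambda_{i'}(\ell)\le A/(2r)$. If $v$ is $i$-admissible and $m_v(a)>Dr/4$, then Lemma \ref{label}(1) gives
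$$\|\ell-b_v\|\le8/(Dr)\le1/(2r).$$
Hence Lemma \ref{free}(1) applies.

On the remaining pieces we show that all triples are free, so that Lemma \ref{free}(2) applies.

\emph{From $z^1$ to $z^2$.} Here $r=4\lambda/D$, so $\lambda_i(a)=Dr/4$. By Lemma \ref{label}(2) and \eqref{sizes}, each label $b\in[\ell,F]$ satisfies
$$\lambda_{i'}(b)\le(A+3+4.4D)/\lambda\le5D/\lambda=A/(2r).$$

\emph{From $z^2$ to $z^3$.} By \eqref{sizes}, $4\lambda/D\le r\le1/\mu$. Hence $\lambda_i(a)\le Dr/4$ and $\lambda_{i'}(F)=\mu\le A/(2r)$.

\emph{From $z^3$ to $z^4$.} Here $r=1/\mu$, and the condition on the label holds as before. If $F$ is covered, then on $[a,a^*]$ we have $\lambda_i\le6.5\lambda\le6.5Ar\le Dr/4$. Otherwise $i=1$ and $r=1$, and $\lambda_1\le A\le Dr/4$ everywhere.

This proves \eqref{lower}, and hence $(\mathfrak c)$. Finally, $H$ joins every point of $M_1$ to the connected set $F_2(E)$, so $M_1$ is a domain. \qed

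\section{Stability of gauged domains}\label{sec-5}

In this section we prove that a gauged domain absorbs the factor $B$, and that $B$ may be replaced by a sphere.

\subsection{Balls and spheres}
Let $V=E\times\IR$, which is isometric to $E$. Give $S=V\cup\{\infty\}$ the length metric with density $\min\{1,\|v\|^{-2}\}$. The inversion $v\mapsto v/\|v\|^2$ satisfies
$$\Big\|\frac v{\|v\|^2}-\frac w{\|w\|^2}\Big\|\le\frac{3\|v-w\|}{\|v\|\,\|w\|},$$
and so it is a bi-Lipschitz involution of $S$. Therefore $S$ is bi-Lipschitz homeomorphic to two closed unit balls of $V$ glued along their boundaries. Translations of $V$ are bi-Lipschitz on $S$. So are the bi-Lipschitz self-homeomorphisms of $V$ which equal the identity outside a bounded set.

The equivalence of the ball and the sphere in the next lemma, and that of $c_0$ and a half-space, are due to Zhang \cite{Zh26}. We include a proof in the form that we need.

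\begin{lem}\label{ball}
There is a positively homogeneous bi-Lipschitz homeomorphism $\theta:E_+\to E$. Moreover, $B_+\cong B\cong S$.
\end{lem}
\begin{proof}
The formulas
$$y=\min\{a,2a-x\},\qquad a'=\min\{a,x\}$$
define a bijection $(a,x)\mapsto(y,a')$ of $[0,\infty)^2$ onto $\IR\times[0,\infty)$. Its inverse is given by
$$a=\max\{a',y\},\qquad x=\max\{a',2a'-y\}.$$
For $(x_0,x_1,\dots)\in E_+$, put $a_1=x_0$, and let $(y_n,a_{n+1})$ be the image of $(a_n,x_n)$ for $n\ge1$. Then $a_n=\min_{j<n}x_j\to0$, and so $y=(y_n)\in E$. Conversely, given $y\in E$, the only nonnegative null sequence with $a_n=\max\{a_{n+1},y_n\}$ is $a_n=\sup_{j\ge n}y_j^+$, and it determines $x\in E_+$. The formulas show that $\theta(x)=y$ is positively homogeneous and $3$-bi-Lipschitz.

If $h$ is a positively homogeneous bi-Lipschitz homeomorphism between cones, then $x\mapsto\|x\|h(x)/\|h(x)\|$ is a bi-Lipschitz homeomorphism which preserves the norm. Taking $h=\theta$ gives $B_+\cong B$.

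Next, $E\times[0,\infty)\cong E_+\times[0,\infty)\cong E_+\cong E$ by positively homogeneous mappings. So the unit sphere of $E$ is bi-Lipschitz homeomorphic to the hemisphere
$$\{(x,u): u\ge0,\ \max\{\|x\|,u\}=1\}.$$
The mapping $(x,u)\mapsto(2-u)x$ is a bi-Lipschitz homeomorphism of this hemisphere onto $2B$, and it takes the equator onto the boundary. Hence the unit sphere of $E$ is bi-Lipschitz homeomorphic to $B$. The same mapping, applied to both hemispheres of the unit sphere of $V\times\IR$, shows that this sphere is bi-Lipschitz homeomorphic to $S$. Since $V\times\IR$ is isometric to $E$, the lemma follows.
\end{proof}

\subsection{Absorbing a ball}
\begin{lem}\label{family}
There are bijections $h_t:E\times B\to E$, $t>0$, and a constant $C$ with the following property. If $y=h_t(x,b)$ and $y'=h_{t'}(x',b')$, then
\begin{align}
\|y-x\|&\le Ct,\label{s1}\\
\|y-y'\|&\le C\big(\|x-x'\|+t\|b-b'\|+|t-t'|\big),\label{s2}\\
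\|x-x'\|+t\|b-b'\|&\le C\big(\|y-y'\|+|t-t'|\big).\label{s3}
\end{align}
\end{lem}
\begin{proof}
By Lemma \ref{ball}, we may replace $E$ and $B$ by $E_+$ and $B_+$. The formulas
$$y=\max\{a,2a+x-t\},\qquad a'=\min\{x,t-a\}$$
define a bijection $(a,x)\mapsto(y,a')$ of $[0,t]\times[0,\infty)$ onto $[0,\infty)\times[0,t]$. It satisfies $|y-x|\le t$, and its inverse is given by
$$a=\min\{y,t-a'\},\qquad x=\max\{a',2a'+y-t\}.$$

Given $a_1\in[0,t]$ and $x\in E_+$, let $(y_n,a_{n+1})$ be the image of $(a_n,x_n)$ for $n\ge1$. Since $a_{n+1}\le x_n$ and $y_n\le2a_n+x_n$, we have $a_n\to0$ and $y\in E_+$. Conversely, let $y\in E_+$. There is exactly one null sequence in $[0,t]$ with $a_n=\min\{y_n,t-a_{n+1}\}$ for all $n$, because this relation forces $a_n=y_n$ for all large $n$. This sequence determines $x\in E_+$. Thus $(a_1,x)\mapsto y$ is a bijection of $[0,t]\times E_+$ onto $E_+$.

With $\alpha_n=a_n-t/2$, the two recursions read
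$$\alpha_{n+1}=\min\{x_n-t/2,\,-\alpha_n\},\qquad \alpha_n=\min\{y_n-t/2,\,-\alpha_{n+1}\}.$$
A minimum is $1$-Lipschitz for the maximum norm. Forward induction therefore shows that $\alpha_n$ is a Lipschitz function of $(a_1,x,t)$, with a constant independent of $n$. Backward induction, started where $\alpha_n=y_n-t/2$, shows that it is likewise a Lipschitz function of $(y,t)$. Hence the bijection and its inverse are Lipschitz, jointly with $t$. We also have $\|y\|\le3\max\{a_1,\|x\|\}$ and $\max\{a_1,\|x\|\}\le3\|y\|$.

Now divide the coordinates into infinitely many infinite blocks. On the $j$th block, apply this bijection with $a_1=tb_j$. The last two inequalities show that we obtain a bijection of $E_+\times B_+$ onto $E_+$. The estimates \eqref{s1}--\eqref{s3} follow by taking suprema over the blocks.
\end{proof}

\begin{prop}\label{stable}
Let $(M,\lambda)$ be a gauged domain and $\varepsilon>0$. There is a bi-Lipschitz homeomorphism $\sigma:M\times B\to M$ which is $\varepsilon$-close to the projection. In particular, $M\cong M\times S$.
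\end{prop}
\begin{proof}
Put $\sigma(x,b)=h_{\kappa\lambda(x)}(x,b)$, where $\kappa>0$ is small. By \eqref{s1} and \eqref{g2}, $\sigma$ maps into $M$ and is $\varepsilon$-close to the projection. By \eqref{s2}, it is Lipschitz. In \eqref{s3} we have $|t-t'|\le2\kappa\|x-x'\|$, and this term can be absorbed on the left. Thus $\sigma$ is injective, and its inverse is locally Lipschitz with a uniform constant.

To prove surjectivity, let $y\in M$, and let $x(t)$ be the first component of $h_t^{-1}(y)$. By \eqref{s1} and \eqref{s3}, $t\mapsto\kappa\lambda(x(t))$ is a contraction of the interval $[\kappa\lambda(y)/2,\,2\kappa\lambda(y)]$ into itself. Its fixed point gives a preimage of $y$. The last assertion follows from Lemma \ref{ball}.
\end{proof}

\section{Proof of Theorem \ref{thm-c}}\label{sec-6}

Let $(M,\lambda)$ and $(N,\rho)$ be Lipschitz homotopy equivalent gauged domains, and put
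$$X=M\times S,\qquad Y=N\times S.$$
By Proposition \ref{stable}, it suffices to show that $X\cong Y$. We do this in three steps.

\subsection{One-sided inverses}
\begin{lem}\label{inverse}
Let $F:M\to N$ and $\Phi:N\to M$ be Lipschitz, with $\Phi F\simeq\id_M$, and let $0<\varepsilon\le\frac1{10}$. There are Lipschitz mappings $F':M\to N$ and $\Phi':N\to M$ such that $F'$ is $\varepsilon$-close to $F$, $\Phi'\simeq\Phi$, and $\Phi'F'$ is $\varepsilon$-close to $\id_M$.
\end{lem}
\begin{proof}
Apply Lemma \ref{cover} to a dense sequence $(x_v)$ in $(M,k_\lambda)$, with a small $\eta>0$. This gives a Lipschitz mapping $\psi=(\psi_v):M\to B$. Let $\sigma:N\times B\to N$ be as in Proposition \ref{stable}, and put $F'(x)=\sigma(F(x),\psi(x))$. Let
$$\Gamma=\{(F(x),\psi(x)):x\in M\}\subset N\times B,\qquad U=\{\dist(\cdot,\Gamma)<1/20\}.$$
On $U$, consider the functions
$$m_v(y,b)=\frac{b_v-1/4}{20\eta\lambda(x_v)}.$$

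Suppose that $(y,b)$ is within distance $1/20$ of $(F(x),\psi(x))$. If $m_v(y,b)>0$, then $\psi_v(x)>0$. For small $\eta$, it follows that $\|x_v-x\|\le4\eta\lambda(x)$ and $\frac12\le\lambda(x_v)/\lambda(x)\le2$. Moreover, $b_v>3/4$ for some $v$. Hence Lemma \ref{select} applies to the functions $m_v$ and the points $x_v$. It gives a mapping $\ell$ with $\|\ell(y,b)-x\|\le200\eta\lambda(x)$. Thus $\ell:U\to M$ is locally Lipschitz with a uniform constant. For sufficiently small $\eta$, we have
$$k_\lambda(\ell(y,b),x)\le\varepsilon,\qquad k_\rho\big(y,F(\ell(y,b))\big)\le1/10.$$

Let $t\mapsto K(y,b,t)$, $0\le t\le 1$, first follow the image under $\Phi$ of the segment from $y$ to $F(\ell(y,b))$. Let it then follow the given homotopy from $\Phi F(\ell(y,b))$ to $\ell(y,b)$. Define
$$\Psi_s(y,b)=K\big(y,b,s\,(1-40\dist((y,b),\Gamma))^+\big)$$
in $U$, and $\Psi_s(y,b)=\Phi(y)$ outside $U$. This is a Lipschitz homotopy. Put $\Phi'=\Psi_1\sigma^{-1}$. Then $\Phi'F'(x)=\ell(F(x),\psi(x))$ is within distance $\varepsilon$ of $x$. Finally, $\Phi'\simeq\Psi_0\sigma^{-1}\simeq\Phi$, since the first component of $\sigma^{-1}$ is $\varepsilon$-close to $\id_N$.
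\end{proof}

Let $F$ and $\Phi$ form a Lipschitz homotopy equivalence, and put $\varepsilon=10^{-5}$. Apply Lemma \ref{inverse} with the roles of $M$ and $N$ interchanged. We obtain $\Phi_0:N\to M$ and $F_1\simeq F$ such that $F_1\Phi_0$ is $\frac\varepsilon2$-close to $\id_N$. Since $\Phi F_1\simeq\id_M$, we may apply the lemma again, to $F_1$ and $\Phi$. Renaming the resulting perturbation of $F_1$ as $F$, we obtain Lipschitz mappings $F:M\to N$ and $\Phi_0,\Phi_1:N\to M$ such that
\begin{equation}\label{two}
F\Phi_0\text{ is }\varepsilon\text{-close to }\id_N,\qquad \Phi_1F\text{ is }\varepsilon\text{-close to }\id_M.
\end{equation}
Comparison with $\Phi_1F\Phi_0$ shows that $k_\lambda(\Phi_0(y),\Phi_1(y))$ is bounded. Hence so is $k_\rho(F\Phi_1(y),y)$.

\subsection{Two embeddings}
By an \emph{embedding} we mean here a homeomorphism between open sets which, together with its inverse, is locally Lipschitz with a uniform constant. Balls in $S$ are norm balls of $V$. Put
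$$p=(0,4)\in V,\qquad \iota(v)=\frac{v-p}{\|v-p\|^2}.$$

\begin{lem}\label{embed}
There are $\kappa\in(0,1/100)$ and embeddings
$$\alpha:M\times\IB(0,200)\to Y,\qquad\gamma:N\times\big(S\setminus\cB(0,\kappa)\big)\to X$$
such that:
\begin{enumerate}
\item $\alpha(M\times\IB(0,1))\supset N\times\cB(0,\kappa)$;
\item $\gamma\alpha=\id$ on $M\times\IB(p,2\kappa)$;
\item the sets $Z^+=Y\setminus\alpha(M\times\cB(0,90))$ and $Z^-=X\setminus\gamma\big(Y\setminus\alpha(M\times\IB(0,2))\big)$ are open.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\chi:\IR\to[0,1]$ be Lipschitz, with $\chi(u)=0$ for $u\le1$ and $\chi(u)=1$ for $u\ge3$. Put $\Phi^u=(1-\chi(u))\Phi_0+\chi(u)\Phi_1$, a mapping into $E$. On $W=M\times N\times\IR$, define
\begin{align*}
\pi_1(x,y,u)&=\Big(x,\Big(1000\,\frac{y-F(x)}{\rho(F(x))},\,u\Big)\Big)\in X,\\
\pi_2(x,y,u)&=\Big(y,\Big(\frac{x-\Phi^u(y)}{\lambda(\Phi_1(y))},\,u\Big)\Big)\in Y.
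\end{align*}
Both are homeomorphisms onto open sets. For a large constant $K$, let
$$O=\{(x,y,u)\in W:k_\rho(y,F(x))<K,\ |u|<K\}.$$
On $O$, the distances from $x$ to $\Phi_0(y)$ and to $\Phi_1(y)$ are bounded, by \eqref{two}. So \eqref{g1} gives the following on $O$: the numbers $\rho(y)$ and $\rho(F(x))$ are comparable; the numbers $\lambda(x)$, $\lambda(\Phi_0(y))$ and $\lambda(\Phi_1(y))$ are comparable; and the $V$-components of $\pi_1$ and $\pi_2$ are bounded. The formulas now show that $\pi_1|_O$ and $\pi_2|_O$ are embeddings.

Furthermore, a closed subset of $W$ contained in $O$ has closed images under $\pi_1$ and $\pi_2$. Indeed, if $\pi_1(x_n,y_n,u_n)$ converges in $X$, then $x_n$ converges in $M$ and $(y_n,u_n)$ converges in $V$. The limit of $y_n$ lies in $N$, because $\rho(y_n)$ is comparable to $\rho(F(x_n))$. The argument for $\pi_2$ is the same.

Let $\alpha=\pi_2\pi_1^{-1}:\pi_1(O)\to\pi_2(O)$. By \eqref{g2}, $\pi_1(O)\supset M\times\IB(0,200)$. For large $K$, we also have $\pi_2(O)\supset N\times\IB(p,1/4)$. Indeed, a point of the latter set corresponds to some $x$ with $k_\lambda(x,\Phi_1(y))\le1/2$, and $F\Phi_1$ is at bounded distance from $\id_N$.

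A point of $N\times\cB(0,\kappa)$ corresponds to some $x$ with $k_\lambda(x,\Phi_0(y))\le C\kappa$. For small $\kappa$, \eqref{two} then gives $k_\rho(F(x),y)\le2\varepsilon$, and (1) follows from \eqref{g1}. Similarly, a point of $M\times\IB(p,2\kappa)$ corresponds to some $y$ with $k_\lambda(\Phi_1(y),x)\le2\varepsilon$. Hence
\begin{equation}\label{atp}
\alpha(M\times\IB(p,2\kappa))\subset N\times\IB(p,1/8).
\end{equation}

There is a bi-Lipschitz homeomorphism $\omega$ of $S$ which is the identity on $\IB(p,1/8)$ and maps $S\setminus\IB(0,\kappa)$ into $\IB(p,1/5)$. To see this, let $c=\iota(0)$, so that $\|c\|=1/4$. Take a radial stretch about $c$ which is the identity outside $\IB(c,7)$ and maps a small ball about $c$, contained in $\iota(\IB(0,\kappa))$, onto $\IB(c,6)$. Its conjugate by $\iota$ has the stated properties.

Put $\gamma=\alpha^{-1}\circ(\id_N\times\omega)$. Then (2) follows from \eqref{atp}, and (3) follows from the statement about closed sets above.
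\end{proof}

\subsection{Infinite repetition}
Let $Q=100/\kappa$, and put $\tau_n(v)=\iota(v)+Qe_n$ for $n\ge1$, where $e_n\in E\subset V$. These homeomorphisms of $S$ are uniformly bi-Lipschitz, and $\tau_n$ maps $S\setminus\IB(p,\kappa)$ onto $\cB(Qe_n,1/\kappa)$. The latter balls are uniformly separated.

For sets $I$ and $J$ of positive integers, we build a space $X(I,J)$. Its main piece is the open subset of $X$ obtained by deleting
$$M\times\tau_n\big(S\setminus\IB(0,100)\big)\quad(n\in I),\qquad M\times\tau_n\big(\cB(0,1)\big)\quad(n\in J).$$
For each $n\in I$, attach a copy of $Z^+$ by identifying $\alpha(x,v)$ with $(x,\tau_n(v))$ for $90<\|v\|<100$. For each $n\in J$, attach a copy of $Z^-$ by identifying $\gamma\alpha(x,v)$ with $(x,\tau_n(v))$ for $1<\|v\|<2$.

The pieces are open subsets of $X$ or $Y$, and the identifications are embeddings with uniform constants. We write $\sim$ between two such spaces if there is a bijection which, together with its inverse, is locally Lipschitz with a uniform constant in the metrics of the pieces. This relation is transitive, and between the length spaces $X$ and $Y$ it means $\cong$. Let $J=\{2,3,\dots\}$. We prove three assertions.

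\smallskip
$(\mathfrak S_1)$ $X(\{1\},\emptyset)\sim Y$.
\smallskip

Use $\alpha\circ(\id\times\tau_1^{-1})$ on the main piece and the inclusion on $Z^+$.

\smallskip
$(\mathfrak S_2)$ $X(J,J)\sim X$ and $X(\{1\}\cup J,J)\sim X(\{1\},\emptyset)$.
\smallskip

First consider $X(\{n\},\{n\})$. As in $(\mathfrak S_1)$, the main piece and $Z^+$ together form $Y\setminus\alpha(M\times\cB(0,1))$. By Lemma \ref{embed}(1), $\gamma$ embeds this set in $X$. Its image and $Z^-$ cover $X$, and they intersect exactly in $\gamma\alpha(M\times\{1<\|v\|<2\})$. This gives an equivalence $X(\{n\},\{n\})\sim X$, with constants independent of $n$.

Compose this equivalence with $\id\times\tau_n$. By Lemma \ref{embed}(2), the result is the identity on
$$M\times\tau_n(\IB(p,2\kappa))=M\times\big(S\setminus\cB(Qe_n,1/(2\kappa))\big).$$
Since the balls $\cB(Qe_n,1/\kappa)$ are uniformly separated, these equivalences can be applied simultaneously for all $n\in J$, with the identity elsewhere. This proves both parts of $(\mathfrak S_2)$.

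\smallskip
$(\mathfrak S_3)$ $X(\{1\}\cup J,J)\sim X(J,J)$.
\smallskip

The set $\tau_n(S\setminus\cB(0,90))$ lies in $\IB(Qe_n,1/20)$. The set $\tau_n(\IB(0,2))$ lies in the region $\{u<-1/6\}$, where $u$ is the last coordinate of $V=E\times\IR$. It therefore suffices to find a bi-Lipschitz homeomorphism $\Theta$ of $S$ which is the identity on $\{u<-1/6\}$ and, for every $n$, translates $\IB(Qe_n,1/20)$ onto $\IB(Qe_{n+1},1/20)$. Indeed, we then use $\id\times\Theta$ on the main piece, send the $n$th copy of $Z^+$ identically onto the $(n+1)$st, and fix each copy of $Z^-$.

The segments $[Qe_n,Qe_n+Qe_{n+1}]$, $n\ge1$, lie in $\{u=0\}$ and are at mutual distance $Q$. Take a Lipschitz vector field which equals $Qe_{n+1}$ on the $\frac1{20}$-neighborhood of the $n$th segment, and vanishes outside the $\frac1{10}$-neighborhoods of these segments. Take a second such field for the segments $[Qe_n+Qe_{n+1},Qe_{n+1}]$, with values $-Qe_n$; these segments are also at mutual distance $Q$. The time-one mappings of the two fields are bi-Lipschitz and equal the identity outside a bounded set. The first followed by the second is the required $\Theta$.

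\smallskip
Combining $(\mathfrak S_1)$--$(\mathfrak S_3)$, we obtain
$$Y\sim X(\{1\},\emptyset)\sim X(\{1\}\cup J,J)\sim X(J,J)\sim X.$$
Thus $X\cong Y$, and Theorem \ref{thm-c} is proved. \qed

\section{Proofs of Theorems \ref{thm-1} and \ref{thm-2}}\label{sec-7}

\subsection{Proof of Theorem \ref{thm-1}}
Take $G=M_1$ and $\rho=\lambda_2$ from Proposition \ref{prop-h}. By part $(\mathfrak a)$ of that proposition, the metrics $k_G$ and $k_{\lambda_1}$ are bi-Lipschitz equivalent. Theorem \ref{thm-c} provides the required homeomorphism. \qed

\subsection{Proof of Theorem \ref{thm-2}}
Let $f:(G,k_G)\to(E,k_\rho)$ be the $L_0$-bi-Lipschitz homeomorphism just constructed. Put $G_0=f^{-1}(G')$. We show that the restriction of $f$ to $G_0$ has the three properties.

$(\mathfrak i)$ Let $\Omega\subset G_0$ be a subdomain and $x\in\Omega$. Put $y=f(x)$ and $t=\delta_\Omega(x)/\delta_G(x)\le1$. Suppose that $\|y'-y\|<t\rho(y)/(8L_0)$. Then \eqref{g2} gives $k_G(x,f^{-1}(y'))\le t/4$, and \eqref{g1} gives
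$$\|f^{-1}(y')-x\|<t\delta_G(x)=\delta_\Omega(x).$$
So $y'\in f(\Omega)$. We conclude that
$$\frac{\rho(y)}{\delta_G(x)}\le8L_0\frac{\delta_{f(\Omega)}(y)}{\delta_\Omega(x)}.$$
Near $x$, the mapping $f$ is $2L_0\rho(y)/\delta_G(x)$-Lipschitz in the norm metrics. Integration along curves in $\Omega$ yields $(\mathfrak i)$ with $L=16L_0^2$.

$(\mathfrak{ii})$ Fix $q<1$ and $x_0\in G$. In this paragraph, constants may depend on $q$. For $x,x'\in\IB(x_0,q\delta_G(x_0))$, the distance $k_G(x,x')$ is bounded and comparable to $\|x-x'\|/\delta_G(x_0)$. By \eqref{g1} and \eqref{g2}, on a set of bounded $k_\rho$-diameter containing $f(x_0)$, the metric $k_\rho$ is comparable to the norm metric divided by $\rho(f(x_0))$. Hence
$$\frac1C\,\frac{\rho(f(x_0))}{\delta_G(x_0)}\le\frac{\|f(x)-f(x')\|}{\|x-x'\|}\le C\,\frac{\rho(f(x_0))}{\delta_G(x_0)}\qquad(x\ne x').$$
Since $\delta_{G_0}\le\delta_G$ in $G_0$, this proves $(\mathfrak{ii})$, with control function $t\mapsto C^2t$.

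$(\mathfrak{iii})$ For either choice of $G'$ and every $t>0$, we have $k_{G'}(te_1,2te_1)\le\log2$. On the other hand, $k_{G_0}\ge k_G$ and $\rho(te_1)=1$. So \eqref{g1} gives
$$k_{G_0}\big(f^{-1}(te_1),f^{-1}(2te_1)\big)\ge\frac1{L_0}k_\rho(te_1,2te_1)\ge\frac{\log(1+2t)}{2L_0},$$
which tends to infinity with $t$. Thus $f^{-1}$ is neither semisolid nor coarsely Lipschitz in the quasihyperbolic metric. By Theorem A(1), it is not $q$-locally quasisymmetric for any $q$. \qed

\end{document}
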